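\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques1}{Question 1}
\newtheorem*{ques2}{Question 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\oBr}{\overline{\mathrm{Br}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
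\numberwithin{equation}{section}

\begin{document}

\title[Prescribed Brauer groups over all fields]{Varieties with prescribed Brauer groups over all fields and precise obstructions to the Hasse principle in small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any number field and $B_0\subset B$ non-zero finite abelian groups. We construct a rationally connected $k$-variety whose Brauer group modulo constants is $B$ over every extension field of $k$, and on which $B_0$ is the smallest subgroup obstructing the Hasse principle. Its dimension is the least possible when $B$ has prime exponent and large rank.

We also determine exactly which systems of Brauer groups over all extension fields, and of evaluation images over local fields of bounded degree, come from rationally connected varieties.
\end{abstract}

\maketitle

\section{Introduction}

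A smooth projective variety $X$ over a number field $k$ may have a point over every completion of $k$ and no $k$-point. Manin \cite{Man} accounted for many such failures of the Hasse principle by attaching to a subgroup $B\subset\Br(X)$ the set
$$X(\A_k)^B=\Big\{(x_v)\ \Big|\ \sum_v\inv_v\, b(x_v)=0\text{ for all }b\in B\Big\},$$
which contains $X(k)$. In the terminology of Y. Liang and Y. Liu \cite{LL}, a non-zero subgroup $B_0\subset B$ \emph{precisely obstructs} the Hasse principle if, for subgroups $B'\subset B$,
$$X(\A_k)^{B'}=\varnothing\iff B_0\subset B'.$$
Taking $B'=0$ shows that $X$ then has ad\'elic points.

J. Berg et al.\ \cite{Berg} realised this on conic bundles when $B_0=B$ is an elementary abelian $2$-group. Liang and Liu \cite[Theorem 1.1]{LL} treated any pair $B_0\subset B$, with $B$ of exponent $n$, over fields $k$ containing a primitive $n$-th root of unity. Their variety has dimension $n$, and its Brauer group modulo constants is $B$. It is geometrically rational, so $B$ vanishes over a finite extension of $k$. Two questions remain.

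\begin{ques1}
How small can the dimension be? What if $B$ is required to survive over $\overline{k}$?
\end{ques1}

\begin{ques2}
As $L$ runs through the extensions of $k$, which systems of groups $\Br(X_L)$, with which local evaluation images, come from a rationally connected variety $X$?
\end{ques2}

Put $s(n)=\sum(p^r-1)$, where $n=\prod p^r$ is the prime factorisation.

\begin{thm}[see Theorem \ref{refine}]\label{main}
Let $k$ be any number field, $B$ a finite abelian group of exponent $n$, and $0\neq B_0\subset B$. There are a smooth projective rationally connected $k$-variety $X$ of dimension $s(n)+2$ and an embedding $B\subset\Br(X)$ such that
\begin{enumerate}
\item $\Br(X_L)=\Br(L)\oplus B$ for every field $L\supset k$;
\item $B_0$ precisely obstructs the Hasse principle.
\end{enumerate}
If \textup{(1)} is required only for $L=k$, then $X$ can be taken geometrically rational of dimension $s(n)+1$.
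\end{thm}

By (1) with $L=\overline{k}$, the obstruction is purely transcendental. We have $s(n)+1\leq n$, with equality only for prime powers; for example $s(210)+1=14$. For $n=p$ prime, the two dimensions are $p+1$ and $p$. Both are optimal by the next result.

\begin{thm}[see Theorem \ref{bound}]\label{optimal}
Let $p$ be a prime with $p^r\mid n$, $r\geq1$, and let $B=(\Z/n\Z)^m$ with $m$ large in terms of $n$. A smooth projective rationally connected variety satisfying \textup{(1)} for $L=k$ has dimension at least $r(p-1)+1$. If it satisfies \textup{(1)} for $L=\overline{k}$, its dimension is at least $r(p-1)+2$.
\end{thm}

This settles Question 1 for groups of prime exponent and large rank. We do not determine the least dimension in the other cases.

For Question 2, the answer is that only formal constraints exist. A \emph{Brauer presentation} (Definition \ref{pres}) describes a system of groups, finite modulo constants, by finitely many generators and relations defined over finite extensions of $k$.

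\begin{thm}[Theorem \ref{class}]\label{introclass}
The systems $L\mapsto\Br(X_L)$ attached to smooth projective rationally connected $k$-varieties are exactly those given by Brauer presentations. For any $D$, one can also prescribe the evaluation images over all extensions of degree at most $D$ of the completions of $k$. The only conditions are compatibility with field embeddings and triviality at almost all places.
\end{thm}

For example, one can choose simultaneously $B$, $B_0$, the Galois module $\Br(X_{\overline{k}})$, and the map from $B$ to its invariants (Corollary \ref{module}).

The varieties in Theorem \ref{main} are stably birational to normic equations
\begin{equation}\tag{$\star$}
\mathrm{N}_{k(C)/k(x)}(\mathbf{z})=\prod_{i=0}^m f_i(x,y)^{n/n_i},
\end{equation}
where a cyclic cover of curves $C\to\PP^1$ replaces the constant cyclic extension used in \cite{LL}. We compute their Brauer groups in Section \ref{s3}. The method, which splits a sum of classes with disjoint ramification, is due to Artin and Mumford \cite{AM} and to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. The new point is a recursive choice of the $f_i$ which needs no roots of unity and leaves finitely many values free. In Section \ref{s4} we adjust the evaluation images by the pull-back method of \cite{CTP,Berg,LL}. Section \ref{s5} combines Birkar's boundedness theorem \cite{Bir} with a Riemann--Roch bound for the index, cf.\ \cite{ELW}; the induction along Mori fibre spaces is in the spirit of \cite{PS}. Section \ref{s6} proves Theorem \ref{introclass}, starting from the varieties of Section \ref{s3}.

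Complex unirational varieties with unramified Brauer classes of odd order go back to Saltman \cite{Sal} and Bogomolov \cite{Bog}. Harari \cite{Har} gave the first transcendental obstruction to the Hasse principle, with a class of order $2$. Recently Nguyen \cite{Ngu} obtained one of prime order $p$ on a homogeneous space, over number fields containing $\mu_p$.

\section{Notation and preliminaries}

\subsection{Notation and conventions}
All fields have characteristic $0$, and $k$ is a number field except in Section \ref{s5}. We write $\Gamma_L=\Gal(\overline{L}/L)$. A variety is \emph{nice} if it is smooth, projective and geometrically integral. A \emph{rationally connected variety} is a nice, geometrically rationally connected variety. For $X$ over $L$, we write $\oBr(X)$ for the cokernel of $\Br(L)\to\Br(X)$, and $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(X_{\overline{L}})$.

For $\chi\in\HH^1(K,\Z/n\Z)$ and $f\in K^*$, the class of the cyclic algebra is $(\chi,f)$. If $\chi$ is unramified at a discrete valuation $w$, the residue $\partial_w(\chi,f)$ is $w(f)$ times the reduction of $\chi$. A valuation of $K/L$ is a discrete valuation of $K$ trivial on $L$.

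\subsection{Preliminaries}

\subsubsection{Brauer groups}
We refer to \cite{CTS} for the following facts. If $X$ is nice over $L$, then $\Br(X)$ consists of the classes in $\Br(L(X))$ unramified at all valuations of $L(X)/L$. There is an exact sequence
\begin{equation}\label{HS1}
\Pic(X_{\overline{L}})^{\Gamma_L}\to\Br(L)\to\Br_1(X)\to\HH^1(L,\Pic(X_{\overline{L}})),
\end{equation}
whose last map is onto if $L$ is a number field or $X(L)\neq\varnothing$. There is also a complex
\begin{equation}\label{HS2}
\Br(X)\to\Br(X_{\overline{L}})^{\Gamma_L}\to\HH^2(L,\Pic(X_{\overline{L}})),
\end{equation}
which is exact if $L$ is a number field.

If $X$ is rationally connected, then $X_{\overline{L}}$ is simply connected, $\Pic(X_{\overline{L}})$ is free of finite rank, and $\Br(X_{\overline{L}})$ is finite. For such varieties, both groups are additive in products and unchanged by extensions of algebraically closed fields. A nice variety fibred over a rationally connected base with rationally connected general fibre is rationally connected \cite{GHS}.

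\subsubsection{Severi--Brauer schemes}

\begin{lem}\label{SB}
Let $V$ be a smooth geometrically integral $L$-variety and $E=\prod E_j$ a finite product of finite extensions of $L$. Let $\mathcal{A}=(\mathcal{A}_j)$ be an Azumaya algebra of degree at least $2$ on $V_E$, and $\pi:Z\to V$ the Weil restriction of its Severi--Brauer scheme. Then $\Br(V)\to\Br(Z)$ is onto, with kernel generated by the classes $\mathrm{cor}_{E_j/L}[\mathcal{A}_j]$.
\end{lem}

\begin{proof}
This is well known. \'Etale locally on $V$, the scheme $Z$ is a product of projective spaces. So $\pi_*\G_m=\G_m$, $R^2\pi_*\G_m=0$, and $R^1\pi_*\G_m$ is the direct image of $\Z$ under $V_E\to V$. As $\HH^1(V_E,\Z)=0$, the Leray spectral sequence gives an exact sequence
$$\textstyle\bigoplus_j\Z\to\Br(V)\to\Br(Z)\to0.$$
Over $E_j$, the scheme $Z$ projects to the Severi--Brauer scheme of $\mathcal{A}_j$, whose relative class $\OO(1)$ has differential $\pm[\mathcal{A}_j]$. The $j$-th basis vector is the corestriction of this class, and the differential commutes with corestriction.
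\end{proof}

\subsubsection{Local invariants}\label{local}
Given $n$ and a finite set $S$ of places of $k$, there is $\psi\in\HH^1(k,\Z/n\Z)$ whose restriction to $k_v$ has order $|\Br(k_v)[n]|$ for each $v\in S$. This is the Grunwald--Wang theorem for local degrees, which has no exceptional case \cite[Chapter X]{AT}. If a character $\psi$ of a local field $F$ has order $e$, then $u\mapsto(\psi,u)$ maps $F^*$ onto $\Br(F)[e]$.

Evaluation of a Brauer class on local points is locally constant. On a nice $k$-variety, for almost all $v$, there are $k_v$-points and the evaluation vanishes over every finite extension of $k_v$.

\subsubsection{Endomorphisms of $\PP^1$}

\begin{lem}\label{endo}
Let $S$ be a finite set of non-complex places. For $v\in S$, let $(\UU_{v,j})_j$ be a non-empty finite family of non-empty open subsets of $\PP^1(k_v)$, with one member if $v$ is real. Let $\mathcal{E}\subset\PP^1(\overline{k})$ be finite. There is a non-constant $k$-morphism $h:\PP^1\to\PP^1$, with no branch point in $\mathcal{E}$, such that for $v\in S$ the set $h(\PP^1(k_v))$ lies in $\bigcup_j\UU_{v,j}$ and meets each $\UU_{v,j}$.
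\end{lem}

\begin{proof}
Over $k_v$, the condition at $v$ is satisfied by some morphism of any sufficiently divisible degree $e$. For finite $v$ this is \cite[Lemma 4.3]{Berg}, after a change of coordinate on the target. For real $v$, take $c+\varepsilon/(1+y^e)$. These conditions are open, by compactness of $\PP^1(k_v)$. The morphisms of degree $e$ with no branch point in $\mathcal{E}$ contain a dense Zariski open subset of a projective space over $k$, so weak approximation applies.
\end{proof}

\begin{lem}\label{disjoint}
Let $C$ be a nice curve. If non-constant morphisms $C\to\PP^1$ and $\PP^1\to\PP^1$ have disjoint branch loci, their fibre product is a nice curve.
\end{lem}

\begin{proof}
It is smooth since, over each point, one of the maps is \'etale. Over $\overline{k}$, the two Galois closures intersect in an unramified cover of $\PP^1$. They are therefore linearly disjoint.
\end{proof}

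\subsubsection{Hypersurface sections}

\begin{lem}\label{section}
Let $Q$ be a nice $k$-variety of dimension at least $4$ and $\mathcal{L}$ a very ample line bundle. Let $S$ be a finite set of places such that $Q(k_v)\neq\varnothing$ for $v\notin S$. For $v\in S$, let $\UU_v\subset\HH^0(Q_{k_v},\mathcal{L})$ be open and non-empty. Then some section in $\HH^0(Q,\mathcal{L})$ lies in every $\UU_v$ and defines a nice divisor $X$ with $X(k_v)\neq\varnothing$ for all $v\notin S$. Moreover $\Br(Q_L)\simeq\Br(X_L)$ for all $L\supset k$.
\end{lem}

\begin{proof}
By weak approximation and Bertini's theorem, choose sections $\Phi_0,\Phi_1$ such that $\Phi_0$ lies in each $\UU_v$, and such that $\{\Phi_0=0\}$ and $\{\Phi_0=\Phi_1=0\}$ are nice, of codimensions $1$ and $2$. The latter has $k_v$-points outside a finite set $S'$. For $v\in S'\setminus S$, the values of $-\Phi_0/\Phi_1$ on $Q(k_v)$ contain a non-empty open subset of $k_v$. Choose $t\in k$ in these open sets, small at $S$, and outside the finite set of parameters of singular members. Then $\Phi_0+t\Phi_1$ is the required section.

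By the Lefschetz theorems, $X_{\overline{L}}\to Q_{\overline{L}}$ induces isomorphisms on $\Pic$ and on all $\HH^2(-,\mu_e)$, hence on $\HH^i(-,\G_m)$ for $i\leq2$. The Hochschild--Serre spectral sequence gives the last assertion.
\end{proof}

\section{Unramified Brauer groups of cyclic bundles}\label{s3}

Fix $B=\bigoplus_{i=1}^m(\Z/n_i\Z)b_i$ with $1<n_i\mid n$, and put $n_0=n\geq2$.

\subsection{Classes with disjoint ramification}\label{bundle}
Let $L$ be a field, $\Sigma=(\PP^1_L)^\delta$ and $K=L(\Sigma)$. Given $\chi\in\HH^1(K,\Z/n\Z)$ and $f_0,\dots,f_m\in K^*$, put
$$A_i=\frac{n}{n_i}(\chi,f_i),\qquad A=\sum_{i=0}^mA_i=\Big(\chi,\prod_{i=0}^mf_i^{n/n_i}\Big).$$
Let $U\subset\Sigma$ be a dense open subset on which $\chi$ is unramified and the $f_i$ are units. For each prime power $q$ exactly dividing $n$, the class $(n/q)A$ is represented on $U$ by a cyclic algebra of degree $q$. Let $X^\circ\to U$ be the fibre product of their Severi--Brauer schemes. We call a smooth projective compactification $X$ of $X^\circ$ a \emph{cyclic bundle}.

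It is rationally connected of dimension $s(n)+\delta$. A point of $U$ with values in a field lifts to $X^\circ$ if and only if $A$ vanishes there. By Lemma \ref{SB}, applied repeatedly, the generic fibre has Brauer group $\Br(K)/\langle A\rangle$.

\begin{lem}\label{residue}
If $\alpha\in\Br(K)$ pulls back to an element of $\Br(X)$, then $\partial_w\alpha\in\langle\partial_wA\rangle$ for every valuation $w$ of $K/L$.
\end{lem}

\begin{proof}
Write the completion of $K$ as $\kappa((t))$, with $L\subset\kappa$. Let $\kappa_1/\kappa$ be the cyclic extension defined by $\partial_wA$. Over $\kappa_1((t))$ the class $A$ comes from $\Br(\kappa_1)$. Let $\kappa_2$ be the function field of a corresponding Severi--Brauer variety over $\kappa_1$. The generic fibre of $X^\circ$ then has a $\kappa_2((t))$-point, which extends to a $\kappa_2[[t]]$-point of $X$. So $\alpha$ is unramified over $\kappa_2((t))$, and $\partial_w\alpha$ vanishes over $\kappa_2$. It also vanishes over $\kappa_1$, which is algebraically closed in $\kappa_2$.
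\end{proof}

\begin{prop}\label{compute}
Suppose that
\begin{enumerate}
\item[\textup{(a)}] at each valuation of $K/L$, at most one of $A_0,\dots,A_m$ is ramified;
\item[\textup{(b)}] each $A_i$ is ramified along exactly one prime divisor $\Delta_i$ of $\Sigma$, with residue of order $n_i$.
\end{enumerate}
Then $b_i\mapsto A_i$ induces an isomorphism $\Br(L)\oplus B\simeq\Br(X)$.
\end{prop}

\begin{proof}
At a valuation of $L(X)/L$, at most one $A_i$ is ramified by (a). Their sum is zero over $L(X)$, so none is. Thus $A_i\in\Br(X)$, and clearly $n_iA_i=0$.

Any element of $\Br(X)$ comes from some $\alpha\in\Br(K)$. The $\Delta_i$ are distinct by (a). By Lemma \ref{residue}, there are integers $t_i$ such that $\alpha-\sum_{i\geq0} t_iA_i$ lies in $\Br(\Sigma)=\Br(L)$. Eliminating $A_0$ proves surjectivity.

Suppose $\gamma+\sum_{i\geq1}t_iA_i=tA$ in $\Br(K)$, with $\gamma\in\Br(L)$. The residue at $\Delta_0$ gives $n\mid t$. The residue at $\Delta_i$ then gives $n_i\mid t_i$, and so $\gamma=0$. This proves injectivity.
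\end{proof}

\subsection{Construction over a number field}\label{construction}
Fix $\psi\in\HH^1(k,\Z/n\Z)$. There is a cyclic extension of $k(x)$ of degree $n$ which is regular over $k$ \cite[\S4.2]{Ser}. Translating $x$ and adding a constant character, we obtain $\chi\in\HH^1(k(x),\Z/n\Z)$ which has order $n$ over $\overline{k}(x)$ and is unramified at $0$, with $\chi(0)=\psi$. Let $C\to\PP^1$ be the corresponding cover of nice curves.

Some closed point $P_*\neq0$ of $\PP^1$ splits completely in $C$. Indeed, let $\mu(x,T)$ be the minimal polynomial of a primitive element integral over $k[x]$. For almost all $c\in k$, the polynomial $\mu(x,c)$ is non-constant and prime to $x\cdot\mathrm{disc}_T(\mu)$. Any of its prime factors will do. Put $R=\OO(\PP^1\setminus\{P_*\})$.

\begin{lem}\label{poly}
Let $P_1,\dots,P_J$ be closed points of $\Spec R$, not necessarily distinct, at which $\chi$ is unramified. Let $u_{ij}\in k(P_j)^*$. There are monic polynomials $f_0,\dots,f_m\in R[y]$, of positive degrees divisible by $n$, such that
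\begin{enumerate}
\item[\textup{(f1)}] any two of them generate the unit ideal of $R[y]$;
\item[\textup{(f2)}] each $f_i$ is an $n$-th power modulo each branch point of $\chi$;
\item[\textup{(f3)}] $f_i(P_j,j)=u_{ij}$ for $1\leq j\leq J$;
\item[\textup{(f4)}] each $f_i$ is irreducible over $\overline{k}(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f_0,\dots,f_{i-1}$ have been chosen, and put $G=y^{J+2}f_0\cdots f_{i-1}$. We take
$$f_i=(1+G)^n+rG,$$
where $r\in R[y]$ has degree at most $J+1$ and its coefficients vanish at the branch points. Then $f_i$ is monic of degree $n\deg G$ and satisfies (f2). Condition (f1) holds because $f_i\equiv1\bmod G$.

As $G(P_j,j)\neq0$, condition (f3) prescribes the values $r(P_j,j)$. The Chinese remainder theorem in $R$ and Lagrange interpolation in $y$ give a solution $r_0$. Choose a non-zero $b\in R$ vanishing at the branch points and a non-constant $a\in R$. Put $\omega=\prod_{j=1}^J(y-j)$. For every $(c_0,c_1,c_2)\in k^3$,
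$$r=r_0+b\,\omega\,(c_0+c_1a+c_2y)$$
is again a solution.

Consider the open subset of the integral surface $(C\times\mathbb{A}^1)_{\overline{k}}$ which lies over $\Spec R$ and on which $b\omega G\neq0$. There the equation $f_i=0$ reads $\phi+c_0+c_1a+c_2y=0$, for a fixed regular function $\phi$. The morphism $(\phi,a,y)$ has two-dimensional image. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the equation defines an integral curve for general $(c_0,c_1,c_2)$. Finally, $f_i$ is prime to $G$, and it is prime to $\omega$ by (f3). This gives (f4).
\end{proof}

\begin{thm}\label{constant}
For these $\chi$ and $f_i$, conditions \textup{(a)} and \textup{(b)} hold on $\PP^1\times\PP^1$ over every field $L\supset k$. Hence the cyclic bundle $X$ satisfies $\Br(X_L)=\Br(L)\oplus B$.
\end{thm}

\begin{proof}
Let $w$ be a valuation of $L(x,y)/L$, and let $P\in\PP^1_k$ be the centre of its restriction to $k(x)$, possibly the generic point. If $P=P_*$, then $\chi$ is trivial over the completion at $w$, and no $A_i$ is ramified.

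Otherwise $w\geq0$ on $R$. If $w(y)<0$, then $f_i/y^{\deg f_i}$ reduces to $1$. So $f_i$ is an $n$-th power in the completion, and again no $A_i$ is ramified.

Suppose now that $w\geq0$ on $R[y]$ and $w(f_i)=0$. If $P$ is not a branch point, then $A_i$ is unramified by the residue formula. If $P$ is a branch point, then $f_i$ is an $n$-th power in the completion by (f2), with the same conclusion.

Thus $A_i$ can ramify only if $w\geq0$ on $R[y]$ and $w(f_i)>0$. Now (a) follows from (f1). As $f_i$ is monic and satisfies (f4), its zero scheme in $\Spec R[y]$ is geometrically integral. Its closure $\Delta_i$ is therefore the only possible ramification divisor. By (f4), the character $\chi$ has order $n$ over $\overline{L}(\Delta_i)$. So the residue $(n/n_i)\chi$ has order $n_i$, which proves (b).
\end{proof}

\section{Brauer classes precisely obstructing the Hasse principle}\label{s4}

\subsection{A refinement}
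For $B\subset\Br(X)$, put $\widehat{B}=\Hom(B,\Q/\Z)$ and let $\ev_v:X(k_v)\to\widehat{B}$ be the evaluation map. We use the following observation of \cite[Lemma 5.3]{LL}.

\begin{lem}\label{criterion}
If $B_0\neq0$ and the image of $\sum_v\ev_v$ is $\{\lambda\in\widehat{B}\mid\lambda|_{B_0}\neq0\}$, then $B_0$ precisely obstructs the Hasse principle.
\end{lem}

\begin{proof}
The set $X(\A_k)^{B'}$ is empty exactly when every character trivial on $B'$ is trivial on $B_0$. This means that $B_0\subset B'$.
\end{proof}

Theorem \ref{main} therefore follows from the case $|S|=1$ of the next statement.

\begin{thm}\label{refine}
Let $B$ have exponent $n\geq2$. Let $S$ be a finite set of non-archimedean places of $k$, and let $\varnothing\neq\Lambda_v\subset\widehat{B}$ for $v\in S$. Put $\Lambda_v=\{0\}$ for $v\notin S$. There are
\begin{enumerate}
\item a rationally connected variety $X$ of dimension $s(n)+2$ with $\Br(X_L)=\Br(L)\oplus B$ for all $L\supset k$,
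\item a nice geometrically rational variety $X_0$ of dimension $s(n)+1$ with $\Br(X_0)=\Br(k)\oplus B$,
\end{enumerate}
on each of which $\ev_v$ has image $\Lambda_v$ for every place $v$.
\end{thm}

\subsection{Proof of the refinement}

\begin{proof}[Proof of Theorem \ref{refine}]
\textbf{The initial bundle.} Choose $\psi\in\HH^1(k,\Z/n\Z)$ of order $n$ at each $v\in S$. We apply Lemma \ref{poly} with all $P_j=0$. For $j=1$, take all $u_{i1}=1$. Use one further index $j$ for each pair $(v,\lambda)$ with $v\in S$ and $\lambda\in\Lambda_v$. For this index, Section \ref{local} allows us to choose $u_{ij}\in k^*$ with
$$\frac{n}{n_i}\inv_v(\psi,u_{ij})=\lambda(b_i)\quad(i\geq1),\qquad u_{0j}=\prod_{i\geq1}u_{ij}^{-n/n_i}.$$
Let $U\subset\Spec R[y]$ be the complement of the branch fibres and the curves $f_i=0$, and let $X'$ be the cyclic bundle. The class $A$ vanishes at every point $(0,j)$.

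Enlarge $S$ by the finitely many places at which $\ev_v$ is non-zero somewhere on $X'(k_v)$. At the new places we keep $\Lambda_v=\{0\}$ and use the point $(0,1)$. For $v\in S$ and $\lambda\in\Lambda_v$, local constancy gives non-empty open sets $\mathcal{V}_v,\UU_{v,\lambda}\subset k_v$ with $\mathcal{V}_v\times\UU_{v,\lambda}\subset U(k_v)$ and
\begin{equation}\label{box}
A=0,\quad\inv_vA_i=\lambda(b_i)\ \ (i\geq1)\qquad\text{on }\mathcal{V}_v\times\UU_{v,\lambda}.
\end{equation}
Let $C_i$ be the nice curve with function field $k(C)[y]/(f_i)$. It is the cover of $\Delta_i$ defined by $\chi$. By (f4), both $x$ and $y$ are non-constant on it.

\textbf{Pull-back in $x$.} By Lemma \ref{endo}, choose $g:\PP^1\to\PP^1$ with $g(\PP^1(k_v))\subset\mathcal{V}_v$ for $v\in S$, having no branch point in common with any $x:C_i\to\PP^1$. The pull-back $C_i'$ of $C_i$ along $g$ is nice by Lemma \ref{disjoint}.

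Apply Hilbert's irreducibility theorem to the covers $C_i'\to\PP^1$. It gives $x_1\in k$ such that $x_*=g(x_1)$ is a point of $\Spec R$ outside the branch locus of $\chi$, the character $\chi(x_*)$ defines an extension $K/k$ of degree $n$, and each $f_i(x_*,y)$ is irreducible over $K$. Fix a root $\rho_i$ of $f_i(x_*,y)$. It does not lie in $k$.

\textbf{Pull-back in $y$.} Let $\mathcal{E}$ consist of $\infty$ and the branch points of the maps $y:C_i'\to\PP^1$. Let $h$ be given by Lemma \ref{endo} for $\mathcal{E}$ and the sets $\UU_{v,\lambda}$. Choose $y_1,y_2\in k$ such that $y_*=h(y_1)$ and $h(y_2)$ are finite and distinct. For $t\in k^*$, put
$$h_t=y_*+t(h-y_*).$$
Let $T$ be the finite set of places $v\notin S$ at which $A(x_*,y_*)\in\Br(k)$ is non-zero. We impose four conditions.
\begin{enumerate}
\item[(h1)] For $v\in S$, the set $h_t(\PP^1(k_v))$ lies in $\bigcup_\lambda\UU_{v,\lambda}$ and meets each $\UU_{v,\lambda}$.
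\item[(h2)] For $v\in T$, each $f_i(x_*,h_t(y_2))$ lies in $k_v^{*n}$.
\item[(h3)] The map $h_t$ has no branch point in $\mathcal{E}$.
\item[(h4)] Each fibre $h_t^{-1}(\rho_i)$ is integral over $K(\rho_i)$.
\end{enumerate}
Condition (h1) holds for $t$ close to $1$ at $S$. Condition (h2) holds for $t$ large at $T$, since $f_i$ is monic of degree divisible by $n$. Condition (h3) excludes finitely many $t$. The fibre in (h4) is the fibre over $t$ of the map $(\rho_i-y_*)/(h-y_*)$, so (h4) holds on a Hilbert subset of $k$. Hilbert subsets are dense in any finite product of distinct completions \cite{Eke}. Hence a suitable $t$ exists.

Put $H=g\times h_t$. Let $X$ be the cyclic bundle defined by $H^*\chi$ and $H^*f_i$ on $H^{-1}(U)$. Let $X_0$ be the one defined by their restrictions to the line $\{x_1\}\times\PP^1$. It is geometrically rational because $\chi(x_*)$ is constant.

\textbf{The Brauer groups.} Condition (a) is preserved by pull-back. The class $H^*A_i$ can ramify only along $H^{-1}(\Delta_i)$. The morphism $H$ is finite and flat, and it is \'etale over the generic point of $\Delta_i$. By (h3) and Lemma \ref{disjoint}, the pull-back of $C_i$ along $H$ is geometrically integral. So $H^{-1}(\Delta_i)$ is geometrically irreducible, and $H^*\chi$ has geometric order $n$ on it. Thus (b) holds over every $L$, and Proposition \ref{compute} computes $\Br(X_L)$.

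On the line $\{x_1\}\times\PP^1$, the poles of $f_i(x_*,h_t(y))$ have orders divisible by $n$. By (h4), its zero scheme is a single reduced closed point which remains irreducible over $K$. These points are distinct by (f1). Proposition \ref{compute} gives $\Br(X_0)=\Br(k)\oplus B$.

\textbf{The evaluation maps.} By density and local constancy, it suffices to consider local points of $X^\circ$ and $X_0^\circ$. For $v\in S$, both images equal $\Lambda_v$, by \eqref{box}, (h1) and the choice of $g$. For $v\notin S$, both evaluation maps factor through $X'(k_v)$, so they vanish. Finally, for $v\notin S$ there is a $k_v$-point above $(x_1,y_1)$ if $v\notin T$, and above $(x_1,y_2)$ if $v\in T$, by (h2).
\end{proof}

\section{Lower bounds for the dimension}\label{s5}

In this section $k$ is any field of characteristic $0$. Put $\tau(e)=\prod_pp^{\lfloor e/(p-1)\rfloor}$ for $e\geq0$, and $\tau(e)=1$ for $e<0$. Note that $\tau(e)\tau(e')$ divides $\tau(e+e')$ when $e,e'\geq0$.

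\begin{thm}\label{bound}
Put $\delta=2$ if $k$ is algebraically closed, and $\delta=1$ otherwise. There is a constant $c_d$, depending only on $d$, such that every rationally connected $k$-variety $X$ of dimension $d$ satisfies
$$|\tau(d-\delta)\cdot\oBr(X)|\leq c_d.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{optimal} assuming Theorem \ref{bound}]
If $d<r(p-1)+\delta$, then $p^r\nmid\tau(d-\delta)$. So $\tau(d-\delta)B$ has at least $p^m$ elements. For large $m$ this exceeds the finitely many constants $c_d$ concerned.
\end{proof}

\begin{lem}\label{fano}
There is a constant $c'_f$ with the following property. Every Fano variety of dimension $f$ with terminal singularities, over any field $K$, has a rationally connected resolution $V$ over $K$ with $|\oBr(V)|\leq c'_f$.
\end{lem}

\begin{proof}
Resolutions of such varieties are rationally connected \cite{Zha}. Geometrically, terminal Fano varieties of dimension $f$ form a bounded family \cite[Theorem 1.1]{Bir}. Hence a fixed multiple of the anticanonical divisor embeds each of them with bounded degree. This embedding is defined over $K$. So the varieties are fibres, at $K$-points, of one projective family over a $\Q$-scheme of finite type.

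Resolve the generic fibres, spread out, and use noetherian induction. We may then take $V$ among the fibres of finitely many smooth projective families over $\Q$-varieties. The rank of $\Pic(V_{\overline{K}})$ is the second Betti number, and $|\Br(V_{\overline{K}})|$ is the order of the torsion in the third integral cohomology group. Both are therefore bounded. By Minkowski's theorem, $\Gamma_K$ acts on the lattice $\Pic(V_{\overline{K}})$ through a group of bounded order. So $|\HH^1(K,\Pic(V_{\overline{K}}))|$ is bounded too, and we conclude by \eqref{HS1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We use induction on $d$, the case $d=0$ being trivial. By the minimal model program (\cite{BCHM}; see \cite{Pro} for non-closed fields), $X$ is $k$-birational to a Mori fibre space. Let $W$ be a nice model of its base, $e=\dim W<d$, and $K=k(W)$. Then $W$ is rationally connected, and the generic fibre is a terminal Fano variety over $K$ of dimension $f=d-e$.

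Let $V$ be its resolution from Lemma \ref{fano}. After a birational modification of $X$, we may assume that $V$ is the generic fibre of a morphism $X\to W$. Let $B_{\mathrm{vert}}\subset\oBr(X)$ be the subgroup of classes coming from $\Br(K)$. Since $\Br(X)\subset\Br(V)$, its index is at most $c'_f$.

If $e<\delta$, then either $K=k$, or $\Br(K)=0$ by Tsen's theorem. In both cases $B_{\mathrm{vert}}=0$ and we are done.

Suppose $e\geq\delta$, and let $\gamma\in\Br(K)$ pull back to $\alpha\in\Br(X)$. For a closed point $P\in V$, the class $\gamma_{K(P)}=\alpha(P)$ is unramified at all valuations of $K(P)/k$, because $X$ is proper. Taking the corestriction gives $[K(P):K]\gamma\in\Br(W)$.

The top Todd class of $V$, multiplied by $\tau(f)$, is an integral polynomial in Chern classes \cite[Lemma 1.7.3]{Hir}. As $\chi(V,\OO_V)=1$, the Riemann--Roch theorem shows that $V$ has a zero-cycle of degree $\tau(f)$. Thus $\tau(f)\gamma\in\Br(W)$. By induction, $\tau(e-\delta)\tau(f)B_{\mathrm{vert}}$ has at most $c_e$ elements. Hence $\tau(d-\delta)\oBr(X)$ has at most $c'_fc_e$ elements.
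\end{proof}

\section{Varieties with prescribed Brauer groups over all fields}\label{s6}

\subsection{Brauer presentations}
Let $T=\Res_{E/k}\G_m$ be a quasi-trivial torus, where $E$ is an \'etale $k$-algebra. For a $k$-scheme $X$ we have $\HH^2(X,T)=\Br(X_E)$. The group $\widehat{T}(L)$ of characters defined over $L$ has a basis formed by the norms of the factors of $E\otimes_kL$. On $\HH^2$, these norms induce the corestrictions.

\begin{defn}\label{pres}
A \emph{Brauer presentation} consists of a homomorphism $\varphi:T_0\to T_1$ of quasi-trivial $k$-tori with finite kernel, and a class $c\in\HH^2(k,T_1)$. For a field $L\supset k$, put
\begin{align*}
\mathcal{B}(L)&=\big(\Br(L)\oplus\widehat{T}_0(L)\big)\big/\big\{(-\theta_*c,\ \theta\circ\varphi)\mid\theta\in\widehat{T}_1(L)\big\},\\
\mathcal{S}(L)&=\{\lambda\in\HH^2(L,T_0)\mid\varphi_*\lambda=c\}.
\end{align*}
A \emph{realisation} is a nice $k$-variety $X$ with a class $\xi\in\HH^2(X,T_0)$ such that $\varphi_*\xi=c$ and
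$$\mathcal{B}(L)\to\Br(X_L),\qquad(\gamma,\theta)\mapsto\gamma+\theta_*\xi$$
is an isomorphism for every $L\supset k$.
\end{defn}

These isomorphisms respect restriction, corestriction and Galois action. Evaluation of $\xi$ gives a map $X(L)\to\mathcal{S}(L)$, which determines the evaluation of all of $\Br(X_L)$.

Fix $D\geq1$. Let $\mathcal{F}_v$ be the set of non-complex extensions of $k_v$ of degree at most $D$, up to isomorphism. It is finite. A \emph{local condition} is a family of possibly empty subsets $\Lambda(F)\subset\mathcal{S}(F)$, for all $v$ and all $F\in\mathcal{F}_v$, such that
\begin{enumerate}
\item[(i)] every $k_v$-embedding $F\to F'$ sends $\Lambda(F)$ into $\Lambda(F')$;
\item[(ii)] for almost all $v$, we have $\Lambda(F)=\{0\}$ for all $F\in\mathcal{F}_v$.
\end{enumerate}

\begin{thm}\label{class}
Let $k$ be a number field.
\begin{enumerate}
\item Every rationally connected $k$-variety $X$ realises a Brauer presentation, and the sets $\xi(X(F))$ form a local condition.
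\item For every Brauer presentation, every $D$ and every local condition $\Lambda$, there is a rationally connected realisation with $\xi(X(F))=\Lambda(F)$ for all $v$ and all $F\in\mathcal{F}_v$.
\item In \textup{(2)}, one can instead take $X$ to be a geometrically simply connected threefold.
\end{enumerate}
\end{thm}

\begin{rem}
These data determine which subgroups obstruct the Hasse principle over every extension of $k$ of degree at most $D$. The bound $D$ cannot be dropped, since $X(F)$ cannot be empty for all finite extensions $F/k_v$. The dimension in (3) is optimal, since a simply connected surface over $\overline{k}$ has divisible Brauer group.
\end{rem}

\subsection{Preparation for the proof}

\begin{lem}\label{block}
Let $n\geq2$, and let finitely many non-complex local fields $F$ be given, each finite over a completion $k_v$. There are a multiple $N$ of $n$, a rationally connected $k$-variety $Y$ and a class $\beta\in\Br(Y)$ such that
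\begin{enumerate}
\item $\Br(Y_L)=\Br(L)\oplus(\Z/N\Z)\beta$ for every $L\supset k$;
\item $\beta$ vanishes at some $k$-point;
\item $\beta(Y(F))\supset\Br(F)[n]$ for each given $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=n\prod_F[F:k_v]$. Choose $\psi\in\HH^1(k,\Z/N\Z)$ as in Section \ref{local}, at the places concerned. The order of $\psi_F$ is then divisible by $|\Br(F)[n]|$. We use Section \ref{construction} with $N$ in place of $n$ and $B=\Z/N\Z$.

By Krasner's lemma, $F=k_v(x_F)$ with $x_F$ algebraic over $k$. Multiplying $x_F$ by a small element of $k^*$, we may assume that it defines a point of $\Spec R$ outside the branch locus, and that $\chi(x_F)=\psi_F$ over $F$. As $k(x_F)$ is dense in $F$, each element of $\Br(F)[n]$ is $(\psi_F,u)$ for some $u\in k(x_F)^*$.

In Lemma \ref{poly}, use one index $j$ for each such element, with $P_j$ defined by $x_F$ and $(u_{0j},u_{1j})=(u^{-1},u)$. Use one more with $P_j=0$ and $u=1$. The class $A$ vanishes at all the points $(P_j,j)$, so they lift to the cyclic bundle $Y$. Take $\beta=A_1$ and apply Theorem \ref{constant}.
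\end{proof}

\begin{prop}\label{large}
For every Brauer presentation and local condition $\Lambda$, there is a rationally connected realisation $(Z,\xi)$ with $\xi(Z(F))\supset\Lambda(F)$ for all $F$.
\end{prop}

\begin{proof}
Write $T_i=\Res_{E_i/k}\G_m$. Since $\varphi$ has finite kernel and $c$ is torsion, there are $n\geq2$ and $\varphi':T_1\to T_0$ with $\varphi'\varphi=n$ and $\varphi'_*c=0$. Hence $n$ kills every element of $\mathcal{S}(L)$, and $n\widehat{T}_0(L)$ maps to zero in $\mathcal{B}(L)$.

Let $S$ be the finite set of exceptional places in (ii). For $v\notin S$ we have $0\in\mathcal{S}(k_v)$, so $c$ vanishes at $v$. Apply Lemma \ref{block} to the non-complex factors of the algebras $E_0\otimes_kF$, with $v\in S$ and $F\in\mathcal{F}_v$. Put $V=\Res_{E_0/k}(Y_{E_0})$, and let $\xi\in\Br(V_{E_0})=\HH^2(V,T_0)$ be the pull-back of $\beta$ under the canonical map $V_{E_0}\to Y$. Then $\xi$ vanishes at a $k$-point. Since $V(F)=Y(E_0\otimes_kF)$, we have $\xi(V(F))\supset\mathcal{S}(F)$ for these $F$.

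Geometrically, $V$ is a power of $Y$. By Shapiro's lemma, $\HH^1(L,\Pic(V_{\overline{L}}))$ is the sum of the groups $\HH^1(L',\Pic(Y_{\overline{L}}))$ over the factors $L'$ of $E_0\otimes_kL$. These vanish by \eqref{HS1} and Lemma \ref{block}(1),(2). So $\Br_1(V_L)=\Br(L)$.

The map $\theta\mapsto\theta_*\xi$ identifies $\widehat{T}_0(\overline{L})/N$ with $\Br(V_{\overline{L}})$. As $\widehat{T}_0(\overline{L})$ is a permutation module, the $\Gamma_L$-invariants of this quotient are $\widehat{T}_0(L)/N$. It follows that
$$\Br(V_L)=\Br(L)\oplus\widehat{T}_0(L)/N.$$

By Gabber's theorem, $\varphi_*\xi-c\in\Br(V_{E_1})$ is the class of an Azumaya algebra, which we take of degree at least $2$. Let $Z\to V$ be the Weil restriction of its Severi--Brauer scheme. It is rationally connected. By Lemma \ref{SB}, $\Br(Z_L)$ is the quotient of $\Br(V_L)$ by the classes $\theta_*(\varphi_*\xi-c)$, for $\theta\in\widehat{T}_1(L)$. This quotient is $\mathcal{B}(L)$, because $n\mid N$.

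A point of $V(F)$ lifts to $Z(F)$ exactly when its value lies in $\mathcal{S}(F)$. This proves the required inclusion for $v\in S$. For $v\notin S$, use the $k$-point of $V$ at which $\xi$ vanishes.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{class}]
(1). Put $\Pi=\Pic(X_{\overline{k}})$ and $M=\Br(X_{\overline{k}})$. Choose a finite Galois extension $K/k$ such that $\Gamma_K$ acts trivially on $\Pi$ and $\Br(X_K)\to M$ is onto. Given $L\supset k$, put $L_0=L\cap K$ and $H=\Gal(KL/L)=\Gal(K/L_0)$.

Over both $L$ and $L_0$, the invariants of $\Pi$ and $M$ are $\Pi^H$ and $M^H$. Since $\Pi$ is torsion-free, the first cohomology of $\Pi$ over both fields is $\HH^1(H,\Pi)$, and $\HH^2(H,\Pi)$ injects into the second. Over $L_0$, the last map of \eqref{HS2} takes values in $\HH^2(H,\Pi)$, because it vanishes over $K$. Thus an element of $M$ which lifts to $\Br(X_L)$ also lifts to $\Br(X_{L_0})$. Together with \eqref{HS1}, this shows that
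\begin{itemize}
\item $\oBr(X_{L_0})\to\oBr(X_L)$ is bijective;
\item the kernel of $\Br(L_0)\to\Br(X_{L_0})$ maps onto that of $\Br(L)\to\Br(X_L)$.
\end{itemize}

For each intermediate field $E$ of $K/k$, choose finitely many classes generating $\oBr(X_E)$. Each gives a factor $\Res_{E/k}\G_m$ of $T_0$ and a component of $\xi$. For each such $E$, the kernel of $\Br(E)\oplus\widehat{T}_0(E)\to\Br(X_E)$ is finitely generated, by \eqref{HS1}. Each of its generators $(\gamma,\theta)$ gives a factor $\Res_{E/k}\G_m$ of $T_1$, a component of $\varphi$ adjoint to $\theta$, and a component $-\gamma$ of $c$.

Then $\varphi_*\xi=c$, and $\mathcal{B}(E)\simeq\Br(X_E)$ for all intermediate $E$. The kernel of $\varphi$ is finite because $\oBr(X_K)$ is finite. Since $\widehat{T}_0(L)=\widehat{T}_0(L_0)$, the two properties above extend the isomorphism to all $L$. Finally, (i) is clear and (ii) follows from Section \ref{local}.

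(2). Take $Z$ from Proposition \ref{large}. Multiplying by a projective space, we may assume $\dim Z\geq3$. Let $S$ be a finite set of non-complex places outside which $\xi(Z(F))=\Lambda(F)=\{0\}$.

Let $v\in S$. For each $F\in\mathcal{F}_v$ and $\lambda\in\Lambda(F)$, choose $z\in Z(F)$ with $\xi(z)=\lambda$. The points defined over proper intermediate fields of $F/k_v$ are nowhere dense, so we may assume $k_v(z)=F$. Let $W_v\subset Z_{k_v}$ be the finite set of closed points obtained. By (i),
\begin{equation}\label{W}
\xi(W_v(F))=\Lambda(F)\qquad\text{for all }F\in\mathcal{F}_v.
\end{equation}
Choose a very ample $\OO(1)$ on $Z$ and an integer $r$ such that each $W_v$ is the common zero set of sections $s_{v,1},\dots,s_{v,r}$ of $\OO(1)$ over $k_v$.

Take a prime $\ell>\max(D,3r)$ and put $b=2\ell$. There is a form $\nu_v$ over $k_v$, of degree $b$ in $r(b+1)\leq\ell^2$ variables, with no non-trivial zero over any $F\in\mathcal{F}_v$. For real $v$, take a sum of $b$-th powers. For finite $v$, restrict to a subspace the square of the reduced norm of a central division algebra of degree $\ell$. This algebra remains a division algebra over $F$, as $[F:k_v]<\ell$.

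Let $y_0,\dots,y_b$ be coordinates on $\PP^b$. Consider the section
$$\Phi_v=\nu_v\big((s_{v,i}\,y_j)_{i,j}\big)$$
of $\OO(b,b)$ on $Z\times\PP^b$. Its zero set over $F$ is $W_v(F)\times\PP^b(F)$. By \eqref{W}, it has no zero on the compact set where $\xi\notin\Lambda(F)$. The same holds for all sections close to $\Phi_v$.

Choose a section $s$ of $\OO(1)$ with no zero on $W_v$, and a small $\varepsilon\in k_v^*$. For $z\in W_v(F)$, the restriction of $\Phi_v+\varepsilon s^by_0^{b-1}y_1$ to $\{z\}\times\PP^b$ has a simple zero at $(1:0:\cdots:0)$. By the implicit function theorem, every nearby section has an $F$-zero above $z$. We obtain a non-empty open set $\UU_v$ of sections whose $F$-zeros have image exactly $\Lambda(F)$, for all $F\in\mathcal{F}_v$.

Lemma \ref{section} now gives a nice divisor $X\subset Z\times\PP^b$ which is a realisation and has the required images at all places. The general fibre of $X\to Z$ is a smooth hypersurface of degree $b$ in $\PP^b$, hence is Fano. So $X$ is rationally connected.

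(3). Suppose that a realisation $X$ has the required images and $\dim X\geq4$. For $v\in S$, choose $W_v\subset X_{k_v}$ satisfying \eqref{W}. A sufficiently ample line bundle has a section over $k_v$ vanishing on $W_v$ with non-zero differential. Nearby sections have $F$-zeros close to each point of $W_v(F)$. Lemma \ref{section} gives a divisor which is a realisation with the same images. We repeat this until the dimension is $3$. Simple connectedness is preserved by the Lefschetz theorem.
\end{proof}

\begin{cor}\label{module}
Let $0\neq B_0\subset B$ be finite abelian groups, $M$ a finite $\Gamma_k$-module, and $\rho:B\to M^{\Gamma_k}$ any homomorphism. There is a rationally connected $k$-variety $X$ with $\Br(X)=\Br(k)\oplus B$ and $\Br(X_{\overline{k}})=M$, such that restriction to $\overline{k}$ induces $\rho$ and $B_0$ precisely obstructs the Hasse principle.
\end{cor}

\begin{proof}
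Let $n$ kill $B$ and $M$. Let $K_0/k$ be a finite Galois extension splitting $M$, and $v$ a finite place which splits completely in $K_0$. Let $K$ be the compositum of $K_0$ and a cyclic extension of degree $n$ with local degree $n$ at $v$. Put $G=\Gal(K/k)$ and $N_G=\sum_{g\in G}g$. Then $n$ divides $|G|$, and $N_GM=0$.

Choose a surjection $\pi:\Z^a\to B$. Extend $\rho\pi$ to a $G$-equivariant surjection $\pi':P_0=\Z^a\oplus\Z[G]^{a'}\to M$. Extend $\pi$ by zero to $P_0^G=\Z^a\oplus N_G\Z^{a'}$. Then $\pi'=\rho\pi$ on $P_0^G$, and $N_GP_0\subset\ker\pi$.

Take surjections $\Z^e\to\ker\pi$ and $\Z[G]^{e'}\to\ker\pi'$, and put $P_1=\Z^e\oplus\Z[G]^{e'}$. The cokernel of $P_1\to P_0$ is $M$, and that of $P_1^G\to P_0^G$ is $B$. Let $\varphi:T_0\to T_1$ be the dual homomorphism of tori, and let $c=0$. Then $\mathcal{B}(k)=\Br(k)\oplus B$ and $\mathcal{B}(\overline{k})=M$, and restriction induces $\rho$.

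For $\lambda\in\widehat{B}=\Hom(B,\Br(k_v))$, consider
$$\xi_\lambda=(\lambda\pi,0)\in\Hom(\Z^a,\Br(k_v))\oplus\Br(K\otimes_kk_v)^{a'}=\HH^2(k_v,T_0).$$
The components of $\varphi_*\xi_\lambda$ in the factors $\G_m$ vanish, because $\lambda\pi$ kills $\ker\pi$. Those in the factors $\Res_{K/k}\G_m$ vanish, because $\xi_\lambda$ restricts to zero over $K\otimes_kk_v$. So $\xi_\lambda\in\mathcal{S}(k_v)$, and it induces the character $\lambda$ on $B$.

Apply Theorem \ref{class}(2) with $D=1$, with $\Lambda(k_v)=\{\xi_\lambda\mid\lambda|_{B_0}\neq0\}$, and with $\{0\}$ at all other places. We conclude by Lemma \ref{criterion}.
\end{proof}

\begin{thebibliography}{BCHM10}
\bibitem[AM72]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).
\bibitem[AT68]{AT} E. Artin and J. Tate, \emph{Class field theory}, Benjamin, 1968.
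\bibitem[BPP$^+$24]{Berg} J. Berg, C. Pagano, B. Poonen, M. Stoll, N. Triantafillou, B. Viray and I. Vogt, \emph{Brauer--Manin obstructions requiring arbitrarily many Brauer classes}, Bull. London Math. Soc. 56 (2024); arXiv:2309.05931.
\bibitem[Bir21]{Bir} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).
\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Bog88]{Bog} F. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR Izv. 30 (1988).
\bibitem[CTO89]{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989).
\bibitem[CTP00]{CTP} J.-L. Colliot-Th\'el\`ene and B. Poonen, \emph{Algebraic families of nonzero elements of Shafarevich--Tate groups}, J. Amer. Math. Soc. 13 (2000).
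\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
\bibitem[Eke90]{Eke} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990.
\bibitem[ELW15]{ELW} H. Esnault, M. Levine and O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015).
\bibitem[GHS03]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Har96]{Har} D. Harari, \emph{Obstructions de Manin transcendantes}, Number theory (Paris, 1993--1994), Cambridge Univ. Press, 1996.
\bibitem[Hir66]{Hir} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.
\bibitem[Jou83]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
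\bibitem[LL25]{LL} Y. Liang and Y. Liu, \emph{Varieties with prescribed finite unramified Brauer groups and subgroups precisely obstructing the Hasse principle}, arXiv:2504.18293.
\bibitem[Man71]{Man} Yu. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), 1971.
\bibitem[Ngu26]{Ngu} Nguyen Manh Linh, \emph{Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle}, arXiv:2606.09214.
\bibitem[Pro21]{Pro} Yu. Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys 76 (2021).
\bibitem[PS16]{PS} Yu. Prokhorov and C. Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016).
\bibitem[Sal84]{Sal} D. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984).
\bibitem[Ser92]{Ser} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
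\bibitem[Zha06]{Zha} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).
\end{thebibliography}

\end{document}
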